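# A two-colour proof of the central limit theorems for the Euler characteristic of the random connection complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pabst proved quantitative central limit theorems for the generalized Euler characteristic of the random connection complex, under increasing intensity and under increasing windows. We derive them, with the same Kolmogorov and Wasserstein rates, from one short argument. We build the complex at twice the intensity and colour its vertices red or blue by fair coins. Stein's identity then follows from repainting one simplex, and the error terms are sums of conditionally centred variables. No Malliavin calculus, chaos expansion or general normal approximation theorem is used. The argument also weakens both hypotheses of the increasing-window theorem.

## 1. Model and results

Let $\lambda$ be a diffuse $\sigma$-finite measure on a Borel space $\mathbb X$. Fix an integer $\alpha\ge1$ and symmetric measurable functions $\varphi_j:\mathbb X^{j+1}\to[0,1]$ for $1\le j\le\alpha$.

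The random complex on a finite set $V\subseteq\mathbb X$ is built as follows. For each $\rho\subseteq V$ with $2\le|\rho|\le\alpha+1$, toss an independent coin with success probability $\varphi_{|\rho|-1}(\rho)$. A nonempty set $\sigma\subseteq V$ with $|\sigma|\le\alpha+1$ is a simplex if all coins indexed by subsets of $\sigma$ succeed. Write $\kappa_k(x_1,\dots,x_k)$ for the probability that $\{x_1,\dots,x_k\}$ is a simplex.

Take $\beta>0$ and a measurable window $W$ with $0<|W|:=\lambda(W)<\infty$. Let $\Delta$ be the random complex on a Poisson process with intensity measure $m=\beta\lambda|_W$. For $a=(a_0,\dots,a_\alpha)\in\mathbb R^{\alpha+1}$, its generalized Euler characteristic is
$$S=\chi_a(\Delta)=\sum_{\sigma\in\Delta}a_\sigma,\qquad a_\sigma:=a_{|\sigma|-1}.$$
The classical Euler characteristic has $a_j=(-1)^j$.

Let $F_k$ be the number of simplices of $\Delta$ with $k$ vertices. Put $\|a\|=\max_j|a_j|$, $v=\operatorname{Var}S$, and
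$$n=\beta|W|,\qquad D=1+\sup_{x\in W}\int\varphi_1(x,y)\,m(dy),\qquad e_k=\mathbb EF_k=\frac1{k!}\int\kappa_k\,dm^k .$$
For $v>0$, let $T=(S-\mathbb ES)/\sqrt v$, let $G$ be standard normal, and put
$$\delta=\sup_h|\mathbb Eh(T)-\mathbb Eh(G)|,$$
where $h$ ranges over the indicators $\mathbf 1_{(-\infty,z]}$ and the 1-Lipschitz functions. Thus $\delta$ is the larger of the Kolmogorov and Wasserstein distances.

**Theorem 1.** There is a constant $C_\alpha$, depending only on $\alpha$, such that whenever $v>0$,
$$\delta\le C_\alpha\,\|a\|^2\,\frac{\sqrt n\,D^{2\alpha}}{v}.\tag{1}$$
Moreover, for every $a$ and $1\le k\le\alpha+1$,
$$\Big(\sum_{j=k}^{\alpha+1}\binom jk a_{j-1}e_j\Big)^2\le 2^k e_k\,v.\tag{2}$$

**Theorem 2.** Fix $a$ and the functions $\varphi_j$.

* **(a)** Fix $W$. If $a_\alpha\ne0$ and $\int_{W^{\alpha+1}}\kappa_{\alpha+1}\,d\lambda^{\alpha+1}>0$, then $\delta=O(\beta^{-1/2})$ as $\beta\to\infty$.
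* **(b)** Fix $\beta$. If $a_\alpha\neq0$ and $\varphi_j\ge p>0$ for all $j$, then $\delta=O(|W|^{-1/2})$ as $|W|\to\infty$.
* **(c)** Fix $\beta$ and a sequence of windows with $|W|\to\infty$. Suppose that $D$ stays bounded and that $\liminf e_{s+1}/|W|>0$ for some $s$ with $a_s\ne0$. Then $\delta=O(|W|^{-1/2})$.

### Previous results

Parts (a) and (b) are due to Pabst [9, Theorem 6.2 and Corollary 6.3]. Part (c) is [9, Theorem 6.6] under the stronger assumptions $s=\alpha$ and
$$\nu:=\sup_{x\in\mathbb X}\int_{\mathbb X}\varphi_1(x,y)^{1/2}\,\lambda(dy)<\infty.\tag{3}$$
Condition (3) implies $D\le1+\beta\nu$.

Pabst's is the only proof of these theorems that I know. It starts from the second-order Poincaré inequality of Last, Peccati and Schulte [6], which rests on Malliavin calculus. Following Last, Nestmann and Schulte [5], it encodes the coins in vertex marks, then transfers the inequality to modified difference operators by refining partitions and truncating. It also needs a fourth-moment bound, a Fock space formula for the variance, and estimates of six error terms in each regime.

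Trauthwein and Yukich [11] recently sharpened the inequality of [6] and removed two terms from its Kolmogorov bound, again by Malliavin calculus. For counts of $r$-vertex subgraphs in the random connection model, the cumulant method of Liu and Privault [8] gives the slower Kolmogorov rate $\beta^{-1/(4r-2)}$. Zhang [12] obtained optimal rates for graphs on a fixed number of i.i.d. vertices, using Hoeffding decompositions and exchangeable pairs.

### What is new

The main contribution is the proof in Sections 2 and 3, which treats both distances and all three regimes together. It also gives three improvements:

* The bound (1) is uniform in the intensity, the window and the connection functions.
* The square root in (3) is unnecessary. For $\varphi_1(x,y)=\min(1,|x-y|^{-t})$ on $\mathbb R^d$, we need $t>d$ rather than $t>2d$.
* For the classical Euler characteristic, (c) needs no assumption on simplex counts, because $a_0=1$ and $e_1=\beta|W|$.

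Several ingredients are borrowed. The control of the Stein remainder by a monotone function comes from Shao and Zhang [10]; see also [12]. Identity (6) below is of the local-dependence type used by Barbour, Karoński and Ruciński [1]. Döbler, Vidotto and Zheng [3] used thinning in Stein's method on Poisson space, to build exchangeable pairs. The spanning-tree count is standard and also appears in [9].

Section 4 is not needed for Theorems 1 and 2. It recovers Pabst's multivariate theorem and the orders of the six auxiliary error terms recorded in his statements. His inequality for general functionals [9, Theorem 5.1] is neither used nor reproved.

## 2. Proof of Theorem 1

We use the following textbook facts.

**Poisson processes** [4; 7, Chapters 4 and 5]. Independent colouring splits a Poisson process into independent Poisson processes. Also, for a Poisson process with intensity measure $\mu$, the expected sum of a function $u\ge0$ over ordered $k$-tuples of distinct points is $\int u\,d\mu^k$.

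**Stein's equation** [2, Lemmas 2.3 and 2.4]. For each test function $h$ in the definition of $\delta$, the equation
$$f'(x)-xf(x)=h(x)-\mathbb Eh(G)$$
has a Lipschitz solution with $|f'|\le1$. At a jump of $h$, the equation defines $f'$. If $h$ is 1-Lipschitz, then $f'$ is 2-Lipschitz. If $h=\mathbf 1_{(-\infty,z]}$, then $xf(x)$ is increasing and $|xf(x)|\le1$.

Put $g(x)=2x$ in the first case and $g(x)=xf(x)+\mathbf 1\{x>z\}$ in the second. In both cases $\mathbb Eg(T)^2\le4$, and
$$g\text{ is nondecreasing},\qquad |f'(x)-f'(y)|\le|g(x)-g(y)|\quad\text{for all }x,y.\tag{4}$$

### Step 1. Two colours

Let $\Gamma$ be the random complex with intensity measure $2m$. Colour its vertices red or blue by independent fair coins. The red and blue points form independent Poisson processes with intensity measure $m$. The red and blue subcomplexes use disjoint sets of coins, so they are independent copies of $\Delta$.

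For a set $A$ of vertices, let $r_A$ and $b_A$ be the indicators that $A$ is entirely red and entirely blue, with $r_\emptyset=1$. In this section $\sigma,\tau,\rho$ range over the simplices of $\Gamma$. We may take
$$S=\sum_\sigma a_\sigma r_\sigma,\qquad\text{with the independent copy}\qquad S'=\sum_\sigma a_\sigma b_\sigma .$$
All sums below are bounded by polynomials in the number of vertices of $\Gamma$, so all expectations are finite.

Inequality (1) is unchanged when $a$ is rescaled. In Steps 2 and 3 we therefore assume $v=1$.

### Step 2. Repainting a simplex

Write $\sigma\sim\tau$ if $\sigma\cap\tau\ne\emptyset$, allowing $\sigma=\tau$. Let $T_\sigma$ be the value of $T=S-\mathbb ES$ after all vertices of $\sigma$ are painted blue. Then
$$T-T_\sigma=\sum_{\tau:\,\tau\sim\sigma}a_\tau r_\tau .$$
Given $\Gamma$, repainting is a bijection from the colourings in which $\sigma$ is red to those in which it is blue. Hence, for any function $u$ and any vertex set $A$ disjoint from $\sigma$,
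$$\mathbb E[r_\sigma r_A\,u(T_\sigma)\mid\Gamma]=\mathbb E[b_\sigma r_A\,u(T)\mid\Gamma].\tag{5}$$

Define two sums over ordered pairs:
$$Y=\sum_{\sigma\sim\tau}a_\sigma a_\tau\,r_{\sigma\cup\tau},\qquad Z=\sum_{\sigma\sim\tau}|a_\sigma|\,a_\tau\,(r_\sigma-b_\sigma)\,r_{\tau\setminus\sigma}.$$
Note that $Y=\sum_\sigma a_\sigma r_\sigma(T-T_\sigma)$.

Let $f$ be locally absolutely continuous, and let $g$ be a function of at most polynomial growth such that (4) holds. The independence of $S'$ and $T$, followed by (5) with $A=\emptyset$, gives
$$\mathbb E[Tf(T)]=\mathbb E[(S-S')f(T)]=\mathbb E\sum_\sigma a_\sigma r_\sigma\big(f(T)-f(T_\sigma)\big).\tag{6}$$
The choice $f(x)=x$ shows that $\mathbb EY=1$.

By (4),
$$|f(x)-f(y)-(x-y)f'(x)|=\Big|\int_y^x\big(f'(t)-f'(x)\big)\,dt\Big|\le(x-y)\big(g(x)-g(y)\big).$$
Insert this in (6), with $x=T$ and $y=T_\sigma$:
$$\begin{aligned}
\big|\mathbb E[Tf(T)]-\mathbb E[Yf'(T)]\big|
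&\le\mathbb E\sum_\sigma|a_\sigma|\,r_\sigma\,(T-T_\sigma)\big(g(T)-g(T_\sigma)\big)\\
&=\mathbb E\sum_{\sigma\sim\tau}|a_\sigma|\,a_\tau\,r_\sigma r_{\tau\setminus\sigma}\big(g(T)-g(T_\sigma)\big)\\
&=\mathbb E[Zg(T)].
\end{aligned}\tag{7}$$
The last equality is (5) with $A=\tau\setminus\sigma$.

Now take $f$ and $g$ from Stein's equation. Then
$$|\mathbb Eh(T)-\mathbb Eh(G)|=\big|\mathbb E[f'(T)-Tf(T)]\big|\le\mathbb E|1-Y|+2\|Z\|_2 .$$
The blue version $Y'=\sum_{\sigma\sim\tau}a_\sigma a_\tau b_{\sigma\cup\tau}$ is an independent copy of $Y$, so $\mathbb E|1-Y|\le\sqrt{\operatorname{Var}Y}\le\|Y-Y'\|_2$. Therefore
$$\delta\le\|Y-Y'\|_2+2\|Z\|_2.\tag{8}$$

### Step 3. Counting

Both $Y-Y'$ and $Z$ have the form $\sum_{\sigma\sim\tau}\xi_{\sigma\tau}$ with $|\xi_{\sigma\tau}|\le\|a\|^2$. Given $\Gamma$, each $\xi_{\sigma\tau}$ has mean zero and depends only on the colours in $\sigma\cup\tau$. So $\mathbb E[\xi_{\sigma\tau}\xi_{\sigma'\tau'}\mid\Gamma]=0$ unless $\sigma\cup\tau$ meets $\sigma'\cup\tau'$.

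If they meet, the union of the four simplices is a set of $k\le4\alpha+1$ vertices that is connected in the graph of $\Gamma$. Each $k$-set arises from at most $16^k$ quadruples.

A connected $k$-set can be listed as $x_1,\dots,x_k$ so that each $x_i$ with $i\ge2$ is adjacent to some $x_{\pi(i)}$ with $\pi(i)<i$. There are $(k-1)!$ possible maps $\pi$. For each of them, the expected number of such lists is
$$\int\prod_{i=2}^k\varphi_1(x_{\pi(i)},x_i)\,d(2m)^k\le2^k\,nD^{k-1},$$
as one sees by integrating out $x_k,\dots,x_1$ in turn. Hence
$$\max\big(\|Y-Y'\|_2^2,\ \|Z\|_2^2\big)\le\|a\|^4\,nD^{4\alpha}\sum_{k=1}^{4\alpha+1}32^k(k-1)!\,.\tag{9}$$
Together with (8), this proves (1).

### Step 4. The variance

Let $\varepsilon_x=1$ if $x$ is red and $\varepsilon_x=-1$ otherwise, and put $\varepsilon_\rho=\prod_{x\in\rho}\varepsilon_x$. Expanding $r_\sigma=\prod_{x\in\sigma}(1+\varepsilon_x)/2$ gives
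$$S=\mathbb E[S\mid\Gamma]+\sum_\rho w_\rho\varepsilon_\rho,\qquad w_\rho=\sum_{\sigma\supseteq\rho}2^{-|\sigma|}a_\sigma .$$
Given $\Gamma$, the $\varepsilon_\rho$ are centred and orthonormal. So $v\ge\mathbb E\operatorname{Var}(S\mid\Gamma)\ge\mathbb E\sum_{|\rho|=k}w_\rho^2$.

The expected number of $j$-vertex simplices of $\Gamma$ is $2^je_j$. Hence
$$\mathbb E\sum_{|\rho|=k}1=2^ke_k,\qquad \mathbb E\sum_{|\rho|=k}w_\rho=\sum_{j=k}^{\alpha+1}\binom jka_{j-1}e_j .$$
The Cauchy–Schwarz inequality gives (2). ∎

## 3. Proof of Theorem 2

In each case $n\to\infty$. Below, $n$ is large and $c$ denotes positive constants that do not depend on $n$.

**(a) and (b).** Here $e_1=n$, $e_j\le n^j$ and $e_{\alpha+1}\ge cn^{\alpha+1}$. So (2) with $k=1$ gives $v\ge cn^{2\alpha+1}$. Since $D\le1+n$, inequality (1) gives $\delta=O(n^{-1/2})$.

**(c)** Since $\kappa_k\le\prod_{i=2}^k\varphi_1(x_1,x_i)$, we have $e_k\le nD^{k-1}=O(n)$. So (2) gives
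$$\sum_{j\ge k}\binom jka_{j-1}e_j=O(\sqrt{nv})\qquad\text{for every }k.$$
Downward induction on $k$ yields $a_{k-1}e_k=O(\sqrt{nv})$ for every $k$. Taking $k=s+1$ shows that $v\ge cn$. Since $D$ is bounded, (1) gives $\delta=O(n^{-1/2})$. ∎

## 4. Complements

### 4.1 The multivariate theorem

The following is [9, Theorem 7.3], with (3) weakened.

**Corollary 3.** Let $\mathbb X=\mathbb R^d\times\mathbb A$ and $\lambda=\mathrm{Leb}\otimes\Theta$, where $\Theta$ is a probability measure on a Borel space $\mathbb A$. Assume that the $\varphi_j$ are invariant under translations of $\mathbb R^d$, that $\sup_x\int\varphi_1(x,y)\,\lambda(dy)<\infty$, and that $\kappa_{\alpha+1}$ is not almost everywhere zero. Fix $\beta$ and let $W=B\times\mathbb A$, where $B$ runs through compact convex sets whose inradii tend to infinity. Then
$$|W|^{-1/2}(F_k-\mathbb EF_k)_{1\le k\le\alpha+1}\xrightarrow{d}\mathcal N(0,\Sigma),$$
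where $\Sigma$ is the positive definite matrix in (10).

*Proof.* Without the normalization $v=1$, identity (6) for $f(x)=x$ reads $\operatorname{Var}S=\mathbb EY$. By polarization, $\operatorname{Cov}(F_i,F_j)$ is the expected number of intersecting ordered pairs of simplices of $\Delta$ with $i$ and $j$ vertices. Thus
$$\operatorname{Cov}(F_i,F_j)=\sum_{k=\max(i,j)}^{i+j-1}c_{ijk}\int_{B^k}q_{ijk}(x)\,dx,\qquad c_{ijk}=\frac{\beta^k}{(k-i)!\,(k-j)!\,(i+j-k)!}.$$
Here $q_{ijk}(x_1,\dots,x_k)$ is the probability, averaged over the marks, that the first $i$ points and the last $j$ points both form simplices.

Each $q=q_{ijk}$ is translation invariant, and $q(0,\cdot)$ is integrable by the tree integration of Step 3. Therefore
$$\frac1{|B|}\int_{B^k}q(x)\,dx=\int q(0,y_2,\dots,y_k)\,\frac{|B\cap(B-y_2)\cap\dots\cap(B-y_k)|}{|B|}\,dy .$$
The ratio tends to $1$ for each fixed $y$. Indeed, suppose $B$ contains a ball with centre $u$ and radius $R$, and all $|y_l|\le\epsilon R$ with $0<\epsilon<1$. By convexity the intersection contains $(1-\epsilon)B+\epsilon u$, so the ratio is at least $(1-\epsilon)^d$. Dominated convergence gives
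$$\frac{\operatorname{Cov}(F_i,F_j)}{|W|}\longrightarrow\Sigma_{ij}:=\sum_{k=\max(i,j)}^{i+j-1}c_{ijk}\int_{(\mathbb R^d)^{k-1}}q_{ijk}(0,y)\,dy,\tag{10}$$
where the integral is read as $1$ for $k=1$.

In the same way, $e_k/|W|\to(\beta^k/k!)\int q_{kkk}(0,y)\,dy$. This limit is positive because $\kappa_k(x_1,\dots,x_k)\ge\kappa_{\alpha+1}(x_1,\dots,x_{\alpha+1})$. So Theorem 2(c) applies to every $a\ne0$, and its proof gives $a^{\mathsf T}\Sigma a=\lim v/|W|>0$. The Cramér–Wold theorem completes the proof. ∎

### 4.2 Pabst's six error terms

Pabst bounds $\delta$ by $\gamma_1+\dots+\gamma_6$, and his statements record the order of each $\gamma_i$. We did not need these quantities, but we check their orders so that every assertion of those theorems is covered.

In cases (a) and (b), put $H=1+n$. In case (c), assume (3) and put $H=1+\beta\nu$. Then $\int\varphi_1(x,y)^{1/2}\,m(dy)\le H$, and Section 3 gives $v\ge cnH^{2\alpha}$. After rescaling to $v=1$, we thus have $\|a\|=O(n^{-1/2}H^{-\alpha})$.

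Let $\eta$ be the Poisson process, and let $K$ be the random complex on $\eta\cup\{x,y,z\}$ for distinct $x,y,z\in W$. For nonempty $I\subseteq\{x,y,z\}$, Pabst's difference operators are, in joint law,
$$\Lambda_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\chi_a(K|_{\eta\cup J})=\sum_{\sigma\in K:\ I\subseteq\sigma\subseteq I\cup\eta}a_\sigma .$$
The second equality is inclusion–exclusion.

The number $N_z$ of neighbours of $z$ in $\eta$ is Poisson with mean at most $H$. It is independent of the edges among $x,y,z$. Moreover,
$$|\Lambda_z|\le\|a\|(1+N_z)^\alpha,\qquad|\Lambda_{xz}|\le\|a\|\,\mathbf 1\{\{x,z\}\in K\}\,(1+N_z)^{\alpha-1}.$$
Since $\mathbb E(1+N_z)^l=O(H^l)$ for each fixed $l$, we obtain, uniformly in $x,y,z$,
$$\mathbb E\Lambda_x^4\le\frac C{n^2},\qquad\mathbb E\Lambda_{xz}^4\le\frac{C\varphi_1(x,z)}{n^2H^4},\qquad\mathbb E[\Lambda_{xz}^2\Lambda_{yz}^2]\le\frac{C\varphi_1(x,z)\varphi_1(y,z)}{n^2H^4}.$$

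Next, apply (7) with $f(t)=t^3$ and $g(t)=3t|t|$. This gives
$$\mathbb ET^4\le3\big(\|Y\|_2+\|Z\|_2\big)(\mathbb ET^4)^{1/2}.$$
By (9) and $\mathbb EY=1$, it follows that $\mathbb ET^4=O(1)$.

Substituting these bounds in the definitions of the $\gamma_i$, and using Hölder's inequality, gives
$$\begin{aligned}
\gamma_1^2&:=4\int\big(\mathbb E[\Lambda_x^2\Lambda_y^2]\big)^{1/2}\big(\mathbb E[\Lambda_{xz}^2\Lambda_{yz}^2]\big)^{1/2}\,dm^3&&=O(n^{-1}),\\
\gamma_2^2&:=\int\mathbb E[\Lambda_{xz}^2\Lambda_{yz}^2]\,dm^3&&=O(n^{-1}H^{-2}),\\
\gamma_3&:=\int\mathbb E|\Lambda_x|^3\,dm&&=O(n^{-1/2}),\\
\gamma_4&:=\tfrac12(\mathbb ET^4)^{1/4}\int(\mathbb E\Lambda_x^4)^{3/4}\,dm&&=O(n^{-1/2}),\\
\gamma_5^2&:=\int\mathbb E\Lambda_x^4\,dm&&=O(n^{-1}),\\
\gamma_6^2&:=\int\Big(6(\mathbb E\Lambda_x^4)^{1/2}(\mathbb E\Lambda_{xz}^4)^{1/2}+3\,\mathbb E\Lambda_{xz}^4\Big)\,dm^2&&=O(n^{-1}H^{-1}).
\end{aligned}$$
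So every $\gamma_i$ is $O(n^{-1/2})$. In cases (a) and (b) we also have $\gamma_2=O(n^{-3/2})$ and $\gamma_6=O(n^{-1})$. These are the orders stated in [9].
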